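# A Poincaré Subalgebra of the Quantum Conformal Algebra at Real $q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Poincaré subalgebra of the Hopf $*$-algebra $U_q(su(2,2))$ for real $q$. It is closed under the conjugation, has Lorentzian signature, and lies in a coideal subalgebra deforming the Poincaré algebra with dilatation. Its momenta obey the $q$-Minkowski relations, and both the mass and the Pauli–Lubanski invariant are obtained. The dilatation cannot be removed from the coideal. For $0<q<1$ we restrict the unitary positive-energy representations to this subalgebra. The momentum is bounded and lies in the forward cone, and each representation is either massless or has a geometric sequence of masses.

## 1. Introduction

The conformal algebra $su(2,2)$ contains the Poincaré algebra, and one would like to keep this inclusion after quantum deformation. Kobayashi and Uematsu [1] found a closed $q$-Poincaré subalgebra, with a mass invariant, for $|q|=1$. For the real-$q$ conjugation that they examined, they reported that there is none. At $q=1$ their successful conjugation fixes each root vector up to sign. It therefore defines the split form $sl(4,R)$, and their mass invariant has signature $(2,2)$.

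Real forms and their Weyl (Poincaré plus dilatation) subalgebras were studied further in [2,3]. Positive-energy representations at $|q|=1$ were treated in [4], with a conjugation that reverses the coproduct. For real $q$ there is a $q$-Poincaré algebra built on $q$-Minkowski space [5,6,7], whose spin invariant is known [8]. Majid [9] enlarged it to a conformal algebra, but with only a quasi-$*$ structure. Twists of the undeformed conformal algebra also have Weyl subalgebras [10].

For real $q$, $U_q(su(2,2))$ is a Hopf $*$-algebra with unitary positive-energy representations [11,12]. Its conjugation exchanges raising and lowering operators, so it preserves no standard parabolic subalgebra. To our knowledge, no Poincaré $*$-subalgebra of it has been found.

In this paper we construct one by mixing the root vectors with the compact generators. The device is the character shift of coideal subalgebras [13]. Its rank-one case is the $q$-oscillator inside $U_q(sl(2))$ [14,15]. The shifted generators turn out to obey relations of the type introduced for the quantum matrix ball, whose Fock space and normal determinant are known [16,17]. The new results are the embedding in $U_q(su(2,2))$, the Poincaré subalgebra with its invariants, and a $q$-analogue of Mack's analysis of mass and spin [18].

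In section 2 we define the shifted generators and find their relations. Section 3 shows that they generate a deformed Weyl algebra. Quantum 4-vectors are introduced in section 4. In section 5 we obtain the Poincaré algebra and its Casimir invariants, and in section 6 its representations. The last section contains concluding remarks.

## 2. Deformed $su(2,2)$ algebra and shifted generators

Let $q>0$, $q\neq1$, $\lambda=q-q^{-1}$ and $[x]=(q^x-q^{-x})/\lambda$. On $C^4\otimes C^4$ put
$$\sigma(e_i\otimes e_j)=q^{\delta_{ij}}e_j\otimes e_i+\lambda\,\Theta_{ij}\,e_i\otimes e_j ,$$
where $\Theta_{ij}=1$ for $i>j$ and $0$ otherwise. The algebra $U=U_q(su(2,2))$ is generated by the entries $l^\pm_{ij}$ of an upper triangular matrix $L^+$ and a lower triangular matrix $L^-$ [19,20]. They satisfy $l^+_{ii}l^-_{ii}=1$, $\prod_i l^+_{ii}=1$ and
$$\sigma L_1^\pm L_2^\pm=L_1^\pm L_2^\pm\sigma,\qquad \sigma L_1^+L_2^-=L_1^-L_2^+\sigma. \tag{2.1}$$
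The coproduct and conjugation are
$$\Delta l^\pm_{ij}=\sum_k l^\pm_{ik}\otimes l^\pm_{kj},\qquad (L^\pm)^\dagger=\eta(L^\mp)^{-1}\eta,\qquad \eta={\rm diag}(1,1,-1,-1),$$
where $(X^\dagger)_{ij}=X_{ji}^*$. This is the real form of eq. (3.8) in [1].

We order the basis as $(e_1,e_2;e_4,e_3)$ and write $2\times2$ blocks
$$L^+=\begin{pmatrix}A&B\\0&D\end{pmatrix},\qquad L^-=\begin{pmatrix}a&0\\c&d\end{pmatrix}.$$
Then $A^\dagger=a^{-1}$, $D^\dagger=d^{-1}$ and $B^\dagger=d^{-1}ca^{-1}$. Let $R$ be the analogue of $\sigma$ on $C^2\otimes C^2$, so that $R^\dagger=R$ and $R-R^{-1}=\lambda$. Let $\Pi$ be the flip and $R'=\Pi R\Pi$. The nonzero blocks of $\sigma$ are
$$\sigma_{++,++}=R,\quad \sigma_{--,--}=R',\quad \sigma_{+-,-+}=\sigma_{-+,+-}=\Pi,\quad \sigma_{-+,-+}=\lambda. \tag{2.2}$$

Now define
$$Z=(A+B)D^{-1},\quad Y=(c+d)a^{-1},\quad T^+=Ad^{-1},\quad T^-=aD^{-1}. \tag{2.3}$$
These satisfy $Y=Z^\dagger$ and $(T^+)^\dagger=(T^-)^{-1}$.

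To find the relations of $Z$ and $Y$, put $\xi(z)=\binom{z}{1}$, $\phi(z)=(1,-z)$ and $\phi'(y)=(-y,1)$. By (2.3),
$$\xi(Z)=L^+\xi(1)D^{-1},\quad \phi(Z)=A\,\phi(1)(L^+)^{-1},\quad \phi'(Y)=d\,\phi'(1)(L^-)^{-1}.$$
Eq. (2.1) gives $(L_1^\pm)^{-1}\sigma L_1^+=L_2^+\sigma(L_2^\pm)^{-1}$. Hence
$$\begin{aligned}\phi'_1(Y)\sigma\xi_1(Z)&=d_1L_2^+\,[\phi'_1(1)\sigma\xi_1(1)]\,(L_2^-)^{-1}D_1^{-1},\\ \phi_1(Z)\sigma\xi_1(Z)&=A_1L_2^+\,[\phi_1(1)\sigma\xi_1(1)]\,(L_2^+)^{-1}D_1^{-1}.\end{aligned} \tag{2.4}$$
As block matrices in the second space, the left sides are
$$\begin{pmatrix}\lambda-Y_1RZ_1&\Pi Z_1\\-Y_1\Pi&R'\end{pmatrix},\qquad \begin{pmatrix}R^{-1}Z_1&-Z_1\Pi Z_1\\ \Pi&-Z_1R'\end{pmatrix}.$$
The Schur complement of $R'$ in the first is $\lambda-Y_1RZ_1+Z_2R^{-1}Y_2$. That of $\Pi$ in the second is $(R^{-1}Z_1Z_2R-Z_1Z_2)\Pi$. The block triangular factors in (2.4) only multiply these complements by invertible matrices on both sides. Both complements vanish at $Z=Y=1$, so they vanish in $U$:
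$$RZ_1Z_2=Z_1Z_2R,\qquad Y_1RZ_1-Z_2R^{-1}Y_2=\lambda. \tag{2.5}$$
The first equation is the usual relation of $2\times2$ quantum matrices. The second reads
$$q^{\delta_{jl}}Y_{il}Z_{jk}+\lambda\delta_{jl}\sum_{n>j}Y_{in}Z_{nk}=\lambda\delta_{ik}\delta_{jl}+q^{-\delta_{ik}}Z_{jk}Y_{il}-\lambda\delta_{ik}\sum_{n>i}Z_{jn}Y_{nl}. \tag{2.6}$$

The remaining relations are derived in the Appendix:
$$RT_1^\pm T_2^\pm=T_1^\pm T_2^\pm R,\qquad RT_1^+T_2^-=T_1^-T_2^+R, \tag{2.7}$$
$$RT_1^+Z_2=Z_1T_2^+R,\qquad RZ_1T_2^-=T_1^-Z_2R,\qquad Y_1RT_1^+=T_2^+RY_2. \tag{2.8}$$

The matrix $T^+$ is upper triangular with diagonal $(t,t^{-1})$, where $t=l^+_{11}l^+_{44}$. Thus $T^\pm$ generate an image $\mathcal R$ of $U_q(su(2))$, the rotation algebra. It lies in the subalgebra $\mathcal K$ generated by $A,a,D,d$. It is a faithful image, because setting $D=d=1$ in $\mathcal K$ gives a left inverse.

## 3. $q$-deformed Weyl algebra

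Let $\mathcal W$ be the $*$-subalgebra generated by the entries of $Z$, $Y$ and $T^\pm$. Denote the first tensor factor by a prime and the second by a double prime. From (2.3),
$$\Delta Z=(A'Z''+B')D'^{-1},\qquad \Delta T^+=A'T^{+\prime\prime}d'^{-1}.$$
Together with their conjugates, these give $\Delta\mathcal W\subset U\otimes\mathcal W$. So $\mathcal W$ is a left coideal.

Let $Y^\mu$ and $Z^\nu$ denote ordered monomials in the entries. Eq. (2.6) is triangular and can be solved for the products $ZY$. With (2.5), (2.8) and their conjugates, it shows that $\mathcal W=\sum Y^\mu Z^\nu\mathcal R$.

To see that this sum is direct, we use standard consequences of the Poincaré–Birkhoff–Witt (PBW) theorem. The algebra $U$ is a domain and $\mathcal K$ is Noetherian. If $U_k$ is spanned by the products with at most $k$ factors from $B$ and $c$, then $U_k/U_{k-1}$ is a free right $\mathcal K$-module of rank $\binom{k+7}{7}$.

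By (2.3), $U_1=\mathcal K+\sum Z_{ij}\mathcal K+\sum Y_{ij}\mathcal K$. So the monomials $Y^\mu Z^\nu$ of degree $k$ generate $U_k/U_{k-1}$. There are $\binom{k+7}{7}$ of them, and a surjective endomorphism of a Noetherian module is injective. Therefore
$$U=\bigoplus Y^\mu Z^\nu\,\mathcal K,\qquad \mathcal W=\bigoplus Y^\mu Z^\nu\,\mathcal R. \tag{3.1}$$

For the classical limit we treat $q$ as an indeterminate. Let $U_{\rm reg}$ be generated by the entries of $(L^\pm-1)/\lambda$ over the rational functions regular at $q=1$. Then $U_{\rm reg}/(q-1)=U(sl(4))$. The limit of a subalgebra is the image of its intersection with $U_{\rm reg}$.

The matrix $(L^+-L^-)/\lambda$ tends to $J$, where $J_{ij}$ is the traceless part of the matrix unit $E_{ji}$. Let $u$ and $\vartheta$ be the limits of $(Z-1)/\lambda$ and $(T^+-1)/\lambda$. Then
$$u=J^{++}_{\rm up}+J^{+-}-J^{--}_{\rm low},\qquad \vartheta=J^{++}_{\rm up}+J^{--}_{\rm up},$$
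where each triangular part includes half the diagonal. With the $4\times2$ matrix $w=\binom11$, put $p=w^T\eta Jw$ and $\Lambda=\frac12w^TJw$. We find
$$u+u^\dagger=p,\qquad u+\vartheta^\dagger=\Lambda+\tfrac12p,\qquad u-\vartheta=\tfrac12p-\Lambda^\dagger, \tag{3.2}$$
$$[\Lambda_{ij},p_{kl}]=\delta_{il}\,p_{kj}. \tag{3.3}$$

The entries of $p,\Lambda,\Lambda^\dagger$ span the eleven-dimensional stabilizer $\mathfrak w$ of the plane spanned by the columns of $w$. This plane is $\eta$-isotropic, so $\mathfrak w$ is the complexified Weyl algebra of Minkowski space. The hermitian matrix $p$ gives the translations, and ${\rm tr}\,\Lambda=-{\rm tr}\,\Lambda^\dagger$ gives the dilatation. The Poincaré algebra $\mathfrak p$ is spanned by $p$ and the traceless parts of $\Lambda$ and $\Lambda^\dagger$.

By (3.2), the eleven elements
$$(Z-1)_{ij}/\lambda,\quad (Y-1)_{ij}/\lambda,\quad T^+_{12}/\lambda,\quad T^-_{21}/\lambda,\quad (t-1)/\lambda$$
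tend to a basis of $\mathfrak w$. Take $x\in\mathcal W\cap U_{\rm reg}$. After multiplication by a power of $t$, which does not change its limit, $x$ is a combination of ordered monomials in these elements. The limits of the monomials are linearly independent, so the coefficients have no pole at $q=1$. Hence the limit of $x$ lies in $U(\mathfrak w)$.

We have shown that *$\mathcal W$ is a left coideal $*$-subalgebra with the basis (3.1), and its classical limit is exactly $U(\mathfrak w)$.*

## 4. Quantum 4-vectors

Put $G=1-ZY$ and $F=1-YZ$. We call a hermitian $2\times2$ matrix $X$ a quantum 4-vector if
$$Z_1X_2=RX_1R\,Z_1,\qquad T_1^+X_2=R^{-1}X_1R\,T_1^+. \tag{4.1}$$

The matrix $G$ is a 4-vector. Indeed, (2.5) and (2.8) give
$$G_1RZ_1=R^{-1}Z_1-Z_1Z_2R^{-1}Y_2=R^{-1}Z_1G_2,$$
$$Z_1Y_1RT_1^+=Z_1T_2^+RY_2=RT_1^+Z_2Y_2.$$
With $\hat G=RG_1R$, the first equation and its conjugate give $\hat GZ_1Y_1=Z_1G_2Y_1=Z_1Y_1\hat G$. Thus the momentum $P=-G/\lambda$, whose limit is $p$, satisfies
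$$RP_1RP_1=P_1RP_1R. \tag{4.2}$$
This reflection equation defines $q$-Minkowski space [5,7].

A second 4-vector is $Q=T^+F(T^+)^\dagger=T^+F(T^-)^{-1}$. The same manipulations give
$$Z_2R^{-1}F_2=F_1Z_2R,\qquad T_2^+RF_2=F_1T_2^+R,$$
$$Z_2R(T_2^-)^{-1}=(T_1^-)^{-1}RZ_1,\qquad T_2^+R(T_2^-)^{-1}=(T_1^-)^{-1}RT_1^+.$$
Moving $Z_1$ and $T_1^+$ through the three factors of $Q_2$, we obtain
$$Z_1Q_2=RT_1^+Z_2R^{-1}F_2(T_2^-)^{-1}=RQ_1RZ_1,$$
$$T_1^+Q_2=R^{-1}T_1^+T_2^+RF_2(T_2^-)^{-1}=R^{-1}Q_1RT_1^+.$$

We now define
$$W=(q^4Q-G)/\lambda^2. \tag{4.3}$$
Write $q^4Q-G=(q^4-1)Q+(Q-F)+(ZY-YZ)$. Each term is of order $\lambda^2$, and by (3.2)
$$W\to-2p-(\vartheta p+p\vartheta^\dagger)+(up-pu)=-(p\Lambda+\Lambda^\dagger p+2p).$$
By the conjugate of (3.3), this limit has entries $-\sum_k(p_{ik}\Lambda_{kj}+p_{kj}\Lambda^\dagger_{ik})$. The dilatation cancels, and what remains is the spinor form of the Pauli–Lubanski vector.

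Next we need a scalar product. Put
$${\rm tr}_qX=X_{11}+q^{-2}X_{22},\qquad \tilde X={\rm tr}_qX-X,\qquad \langle X,X\rangle={\rm tr}_q(\tilde XX).$$
For a 4-vector $X$, we take the $q$-trace of (4.1) over the second space. The identities (A.4) give
$$Z\,{\rm tr}_qX=\big({\rm tr}_qX+(q^2-1)X\big)Z,\qquad Z_1\tilde X_2=q^2R^{-1}\tilde X_1R^{-1}Z_1. \tag{4.4}$$
Hence $Z_1(\tilde XX)_2=q^2R^{-1}(\tilde XX)_1RZ_1$, and a second trace gives
$$Z_{ij}\langle X,X\rangle=q^2\langle X,X\rangle Z_{ij},\qquad \langle X,X\rangle Y_{ij}=q^2Y_{ij}\langle X,X\rangle. \tag{4.5}$$
The second equation follows from the first because $\langle X,X\rangle=({\rm tr}_qX)^2-{\rm tr}_qX^2$ is hermitian. In the same way, (4.1) and (A.4) show that ${\rm tr}_qX$ and ${\rm tr}_qX^2$ commute with $T^+$. Being hermitian, they commute with all of $\mathcal R$.

For $G$ we write $\tau={\rm tr}_qG$ and $m=q^{-2}G_{11}G_{22}-G_{12}G_{21}$. By (A.6),
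$$G^2-\tau G+m=0,\qquad \langle G,G\rangle=(1+q^{-2})m, \tag{4.6}$$
and $\tau$ and $m$ commute with the entries of $G$.

## 5. $q$-deformed Poincaré algebra and Casimir invariants

Define
$$M^2=\frac{\langle P,P\rangle}{[2]}=\frac{m}{q\lambda^2},\qquad S=-\frac12\langle W,W\rangle, \tag{5.1}$$
and let $\mathcal P$ be the commutant of $M^2$ in $\mathcal W$. It is a $*$-subalgebra. By (3.1) and (4.5),
$$\mathcal P=\bigoplus_{|\mu|=|\nu|}Y^\mu Z^\nu\,\mathcal R. \tag{5.2}$$
It contains the entries of $P$ and $W$. Eq. (4.5) shows that both $M^2$ and $S$ are central in $\mathcal P$. Their limits are $p^\mu p_\mu=\det p$ and $-W^\mu W_\mu$.

The limit of $\mathcal P$ lies in the commutant of $\det p$ in $U(\mathfrak w)=\bigoplus_kU(\mathfrak p)({\rm tr}\,\Lambda)^k$. Since $[{\rm tr}\,\Lambda,\det p]=2\det p$, this commutant is $U(\mathfrak p)$.

Conversely, $\mathcal P$ contains $P$, the three rotation generators and the elements $(Z_{ij}Y_{11}-\delta_{ij})/\lambda$. The last tend to $u_{ij}+\delta_{ij}u^\dagger_{11}$. All these limits, together with the single element $u^\dagger_{11}$, span $\mathfrak w$. They therefore span the ten-dimensional algebra $\mathfrak p$.

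Thus *for every $q>0$, $q\ne1$, the algebra $\mathcal P$ is a $*$-subalgebra of $U_q(su(2,2))$ with central elements $M^2$ and $S$. Its classical limit is exactly the enveloping algebra of the Poincaré algebra of signature $(1,3)$.*

One cannot ask for a Poincaré coideal in place of the pair $\mathcal P\subset\mathcal W$. Let $\mathfrak p'\subset\mathfrak g=sl(4)$ be any conjugate of $\mathfrak p$ under $SU(2,2)$. It is the stabilizer of the bivector $\omega$ of an isotropic plane. Suppose a left or right coideal subalgebra has limit $U(\mathfrak p')$. To first order in $q-1$, the coideal property says that the cobracket maps $\mathfrak p'$ into $\mathfrak p'\wedge\mathfrak g$. Equivalently, the image of $r=\sum_{i<j}E_{ij}\wedge E_{ji}$ in $\wedge^2(\mathfrak g/\mathfrak p')$ is $\mathfrak p'$-invariant.

Under the Lorentz algebra, $\mathfrak g/\mathfrak p'$ is a vector plus a scalar, so its exterior square has no invariants. Hence $\sum_{i<j}E_{ij}\omega\wedge E_{ji}\omega=0$. For distinct $i,j,k$, the component along $(e_i\wedge e_j)\wedge(e_i\wedge e_k)$ is $\pm\omega_{ij}\omega_{ik}$. All these products must vanish, and the Plücker relation then leaves only one nonzero coordinate of $\omega$. But a coordinate plane is not isotropic for diagonal $\eta$.

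So *no coideal subalgebra of $U$, and in particular no Hopf subalgebra, deforms such a Poincaré subalgebra.*

## 6. Positive-energy representations

In this section $0<q<1$. Let $V=\bigoplus_{k\ge0}V_k$ be an irreducible unitary positive-energy module, and let $\mathcal H$ be its completion. The energy levels $V_k$ are finite-dimensional and $\mathcal K$-invariant. The entries of $B$ lower $k$ and those of $c$ raise it. The lowest level $V_0$ has spins $(j_1,j_2)$ and energy $\ell$. With $s=j_1+j_2$, its lowest weight vector $v$ is annihilated by $l^+_{ij}$ for $i<j$ and satisfies
$$Z_{ij}v=\delta_{ij}z_iv,\qquad z_1=q^{\ell-s},\quad z_2=q^{\ell+s}. \tag{6.1}$$

Under $\mathcal R$, the space $V_0$ is the tensor product of spins $j_1$ and $j_2$. Because we reversed the second block, $v$ is the product of a lowest and a highest vector. Such a vector generates the tensor product [21, §23.3]. So (3.1) gives $V=\sum Y^\mu V_0=\sum Y^\mu\mathcal Rv$.

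*i) Boundedness.* Setting $k=i$ and $l=j$ in (2.6) gives
$$q^{-1}Z_{ji}Z_{ji}^*+|\lambda|\sum_{n>i}Z_{jn}Z_{jn}^*+|\lambda|\sum_{n>j}Z_{ni}^*Z_{ni}=qZ_{ji}^*Z_{ji}+|\lambda|. \tag{6.2}$$
In particular $Z_{ji}Z_{ji}^*\le q^2Z_{ji}^*Z_{ji}+1-q^2$. The operator $Z_{ji}$ preserves the finite-dimensional space $V_0\oplus\dots\oplus V_k$. Let $\rho$ be its norm there. The adjoint of this restriction is a compression of $Z_{ji}^*$, so $\rho^2\le q^2\rho^2+1-q^2$. Hence $\rho\le1$, and all entries of $Z$ and $Y$ extend to contractions of $\mathcal H$.

The algebra $\mathcal R$ acts boundedly on each closed isotypic component of $\mathcal H$. By (2.8), the vectors $Z_{ij}\psi$ transform in the product of the spin of $\psi$ with two doublets, and likewise for $Y$. So $\mathcal W$ acts by continuity on the algebraic sum of these components. We use this domain below. The spectral projections of $m$ preserve it and commute with $\mathcal R$.

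*ii) Mass spectrum.* Let $\Omega\subset\mathcal H$ be the common kernel of the $Z_{ij}$. On $\Omega$, (2.6) gives $Z_{j2}Y_{2l}=(1-q^2)\delta_{jl}$ and $Z_{j1}Y_{1l}=q^2(1-q^2)\delta_{jl}$. Thus
$$F=1,\qquad G=q^4,\qquad m=q^6\qquad\text{on }\Omega. \tag{6.3}$$

By (4.5), each $Z_{ij}$ multiplies spectral values of $m$ by $q^{-2}$. Let $\psi\neq0$ have $m$-spectrum in a compact interval not containing $0$. Since $m$ is bounded, all long words in $Z$ annihilate $\psi$. A longest word that does not annihilate $\psi$ maps it into $\Omega$. So the interval contains some $q^{6+2k}$, and
$$\mathcal H=\ker m\ \oplus\ \overline{\bigoplus\nolimits_{k\ge0}\mathcal H_k},\qquad m=q^{6+2k}\ \text{on }\mathcal H_k,\qquad \mathcal H_0=\Omega. \tag{6.4}$$

The projection $\pi_0$ onto $\Omega$ satisfies $\pi_0Y_{ij}=0$. Hence $\Omega=\pi_0V_0$ is finite-dimensional. A vector of $\mathcal H_k$ orthogonal to all $Y_{ij}\mathcal H_{k-1}$ lies in $\Omega$. Therefore $\mathcal H_k=\sum_{|\mu|=k}Y^\mu\Omega$.

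This sum is direct. In the abstract $\mathcal W$-module $\bigoplus Y^\mu\otimes\Omega$ induced from $\Omega$, the element $m$ acts in degree $k$ as $q^{6+2k}$. By (6.3), no nonzero vector of positive degree is annihilated by all $Z_{ij}$. Every nonzero submodule therefore meets $\Omega$, and the map to $\mathcal H$ is injective.

*iii) Forward cone.* Summing (6.2) with weights $q^{2(i-j)}$ gives
$$\tau=q^2F_{11}+q^4F_{22}. \tag{6.5}$$
From (4.4) and $GZ=ZF$ we have $\tau Z=ZO$, where $O=\tau+(1-q^2)F$ is self-adjoint on $C^2\otimes\mathcal H$.

Let $\tau_0$ be the minimum of the spectrum of $\tau$. On the spectral subspace $O<\tau_0$ the operator $Z$ vanishes. There $F=1$, so the expectation of $O$ exceeds $\tau_0$. This subspace is therefore zero, and $\tau+(1-q^2)F_{ii}\ge\tau_0$ for $i=1,2$. By (6.5), $(1+q^4)\tau\ge(q^2+q^4)\tau_0$, which forces $\tau_0\ge0$.

Since also $m\ge0$, eq. (4.6) excludes negative spectrum for $G$. Clearly $G\le1$. We conclude that
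$$0\le P\le(q^{-1}-q)^{-1}\qquad\text{on }C^2\otimes\mathcal H. \tag{6.6}$$

*iv) Massless or massive.* Let $\epsilon=e_1\otimes e_2-q^{-1}e_2\otimes e_1$, which spans the eigenspace $R=-q^{-1}$. By (2.5), $Z_1Z_2\epsilon=\theta\epsilon$ with $\theta=Z_{11}Z_{22}-q^{-1}Z_{12}Z_{21}$. From (A.3) and (4.6), $(G_1+\hat G)\epsilon=\tau\epsilon$ and $G_1\hat G\epsilon=m\epsilon$. Apply the two identities
$$Z_1Z_2Y_2Y_1=(1-\hat G)(1-G_1),\qquad Z_1Z_2\tau=\big(\tau+(q^2-1)(G_1+\hat G)\big)Z_1Z_2$$
to $\epsilon$. They give $\theta\theta^*=1-\tau+m$ and $\theta\tau=q^2\tau\theta$. Also $\theta m=q^4m\theta$. Cancelling $\theta$ from $\theta\theta^*\theta$ in the domain $U$, we find
$$m=q^4(\theta^*\theta-1)+q^2\tau.$$

With (6.5), this shows that every $\psi\in\mathcal H$ obeying (6.1) satisfies
$$(\psi,m\psi)=q^6\big(1-q^{2(\ell+s)}\big)\big(1-q^{2(\ell-s-1)}\big)\|\psi\|^2. \tag{6.7}$$
Suppose the coefficient vanishes. Then $mv=0$ because $m\ge0$, and so $mV=0$. This happens for $\ell=s+1$ and for $\ell=-s$. In the latter case $z_1\le1$ forces $\ell=s=0$, the trivial representation.

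Suppose the coefficient does not vanish. The projection onto $\ker m$ commutes with $\mathcal W$, so the projection of $v$ also obeys (6.1). By (6.7) it is zero. Since $v$ generates $V$ under $\mathcal W$, we get $\ker m=0$.

*v) Spin.* By (2.8), $\mathcal R$ preserves $\Omega$. On $\Omega$ we have $W=q^4(X-1)/\lambda^2$, with $X=T^+(T^+)^\dagger$. From (A.7), $S=q^5\lambda^{-2}\mathcal C$ on $\Omega$, where $\mathcal C\in\mathcal R$ equals $[j][j+1]$ on spin $j$. By (4.5), $S=[j][j+1]M^2$ on $\sum Y^\mu\Omega_j$, where $\Omega_j$ is the spin-$j$ part of $\Omega$.

As a quotient of $V_0$, the space $\Omega$ contains each spin at most once. Any nonzero vector of $\sum_{|\mu|=k}Y^\mu\Omega_j$ can be lowered to a nonzero vector of $\Omega_j$, rotated, and raised again. By (5.2), this space is an irreducible $\mathcal P$-module.

It remains to find which spins occur in the massive case. Put $\bar V=V/\sum Y_{ij}V$. It is a quotient of $V_0$, and $\pi_0$ maps it onto $\Omega$.

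The calculation on $\Omega$ used only the relations of $\mathcal W$. It therefore shows that $M^2-q^5\lambda^{-2}$ and $S-q^5\lambda^{-2}\mathcal C$ lie in $\sum\mathcal WZ_{ij}$. By conjugation they also lie in $\sum Y_{ij}\mathcal W$, so they annihilate $\bar V$.

The product of $S-[j][j+1]M^2$ over the spins of $\Omega$ annihilates $V$, and hence $\bar V$. So every spin of $\bar V$ occurs in $\Omega$, and $\Omega\simeq\bar V$. If $V$ is the full module induced from $V_0$, that is, if there are no null states, then (3.1) gives $\bar V=V_0$.

We summarize. *Let $0<q<1$ and let $V$ be nontrivial. The momentum obeys (6.6). If $\ell=j_1+j_2+1$, then $M^2=0$. Otherwise $\mathcal H$ is the Hilbert sum of irreducible $\mathcal P$-modules $\mathcal H_{k,j}$, each occurring once, with*
$$M^2=\frac{q^{5+2k}}{(q-q^{-1})^2},\qquad S=[j][j+1]\,M^2,\qquad \dim\mathcal H_{k,j}=\binom{k+3}{3}(2j+1). \tag{6.8}$$
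*Here $k=0,1,2,\dots$, and $j$ runs over the spins of $\bar V$. In the absence of null states these are all of $|j_1-j_2|,\dots,j_1+j_2$.*

## 7. Concluding remarks

We have found a Poincaré $*$-subalgebra of $U_q(su(2,2))$ at real $q$, together with its mass and spin invariants. The massless condition and the generic spin content agree with the classical ones [18]. The deformation bounds the momentum and makes the mass discrete, so that each massive multiplet is finite-dimensional. As $q\to1$, the masses (6.8) become dense in the positive half-line.

Sections 2 and 3 make no essential use of the block size, and the same formulas define a coideal $*$-subalgebra of $U_q(su(n,n))$. The relation $ZZ^\dagger=1+\lambda P$ suggests a link with the algebra of [6]. When the momenta are scaled to zero, $Z$ becomes a unitary quantum matrix, like the boost generators of the $q$-Lorentz algebra. We have not proved an isomorphism for this contraction.

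We have not evaluated $\bar V$ when $j_1j_2\neq0$ and null states are present, nor decomposed the massless representations under $\mathcal P$. For $q>1$ the algebraic results hold, but the boundedness argument of section 6 does not apply.

## Appendix

By (2.1) and (2.2), the pair $A,a$ satisfies (2.1) with $R$ in place of $\sigma$, and the pair $D,d$ does so with $R'$. The entries of the two pairs commute. The relations for $D,d$ imply that $R$ commutes with $D_1^{-1}D_2^{-1}$ and $d_1^{-1}d_2^{-1}$, and that $Rd_1^{-1}D_2^{-1}=D_1^{-1}d_2^{-1}R$. This proves (2.7).

The blocks of (2.1) that are linear in $B$ give
$$\begin{aligned}RA_1B_2&=B_1A_2\Pi,& RB_1a_2&=a_1B_2\Pi,\\ d_1^{-1}B_2&=B_2\Pi R\,d_1^{-1},& D_1^{-1}B_2&=B_2\Pi R^{-1}D_1^{-1}.\end{aligned} \tag{A.1}$$
Therefore
$$\begin{aligned}RT_1^+Z_2&=RA_1(A_2+B_2\Pi R)d_1^{-1}D_2^{-1}=(A_1+B_1)A_2Rd_1^{-1}D_2^{-1}=Z_1T_2^+R,\\ RZ_1T_2^-&=R(A_1+B_1)a_2D_1^{-1}D_2^{-1}=a_1(A_2+B_2\Pi R^{-1})D_1^{-1}D_2^{-1}R=T_1^-Z_2R.\end{aligned} \tag{A.2}$$
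The third relation of (2.8) is the conjugate of the second.

For $X=\begin{pmatrix}\alpha&\beta\\\gamma&\zeta\end{pmatrix}$ with arbitrary entries, in the basis $11,12,21,22$,
$$RX_1R=\begin{pmatrix}q^2\alpha&q\beta&q\lambda\beta&0\\q\gamma&\zeta&\lambda\zeta&0\\q\lambda\gamma&\lambda\zeta&\alpha+\lambda^2\zeta&q\beta\\0&0&q\gamma&q^2\zeta\end{pmatrix}, \tag{A.3}$$
$$R^{-1}X_1R^{-1}=\begin{pmatrix}q^{-2}\alpha&q^{-1}\beta&0&0\\q^{-1}\gamma&\zeta+\lambda^2\alpha&-\lambda\alpha&-q^{-1}\lambda\beta\\0&-\lambda\alpha&\alpha&q^{-1}\beta\\0&-q^{-1}\lambda\gamma&q^{-1}\gamma&q^{-2}\zeta\end{pmatrix}.$$
From these matrices and ${\rm tr}_{q,2}R=q$ we read off
$$\begin{gathered}{\rm tr}_{q,2}(RX_1R)={\rm tr}_qX+(q^2-1)X,\qquad {\rm tr}_{q,2}(R^{\pm1}X_1R^{\mp1})={\rm tr}_qX,\\ {\rm tr}_qX+(q^2-1)X_1-RX_1R=q^2R^{-1}\tilde X_1R^{-1}.\end{gathered} \tag{A.4}$$

If $X_1$ commutes with $RX_1R$, then with $\kappa=1-q^{-2}$
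$$\begin{gathered}\alpha\zeta=\zeta\alpha,\qquad \zeta\beta=q^2\beta\zeta,\qquad \gamma\zeta=q^2\zeta\gamma,\\ [\beta,\alpha]=\kappa\beta\zeta,\qquad [\alpha,\gamma]=\kappa\zeta\gamma,\qquad [\gamma,\beta]=\kappa(\alpha-\zeta)\zeta.\end{gathered} \tag{A.5}$$
It follows that ${\rm tr}_qX$ commutes with the entries of $X$, and that
$$\tilde XX=X\tilde X=q^{-2}\alpha\zeta-\beta\gamma. \tag{A.6}$$

Finally take $X=T^+(T^-)^{-1}$. By (2.7), $X_1RX_1=T_1^+T_2^+R(T_1^-T_2^-)^{-1}$ commutes with $R$, so (A.6) applies. With $e=T^+_{12}$ and $te=q^{-1}et$, we have
$$X=\begin{pmatrix}t^2+ee^*&et^{-1}\\t^{-1}e^*&t^{-2}\end{pmatrix},\qquad \tilde XX=q^{-2}.$$
The central element ${\rm tr}_qX$ equals $q^{2j}+q^{-2j-2}$ on spin $j$, as one sees on the vector with $e^*=0$ and $t=q^j$. Hence $\mathcal C=(q\,{\rm tr}_qX-[2])/\lambda^2$ has eigenvalue $[j][j+1]$, and
$$\langle X-1,X-1\rangle=2q^{-2}(1+q^{-2}-{\rm tr}_qX)=-2q^{-3}\lambda^2\,\mathcal C. \tag{A.7}$$
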